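\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\1{\mathbf{1}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\cF{\overline{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Theta rank one, flacets, and four matroid minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grande and Sanyal characterized the matroids of Theta rank $1$ by four excluded
minors, by a decomposition into uniform matroids, by quadratic generation of
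the vanishing ideal, and by psd-minimality of the base polytope. We give a
short proof of the full theorem. It needs no structure theory of $3$-connected
matroids, no facet description of base polytopes, and no computer algebra. The
excluded minors come out of one deletion--contraction argument, and the two
algebraic conditions are decided by a $3$-cube and a triangular matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a finite non-empty set $V \subset \R^n$ and its convex hull $P$. The
\Defn{Theta rank} of $V$, due to Gouveia, Parrilo, and Thomas~\cite{GPT}, is
the least $k$ such that each affine function that is non-negative on $V$ agrees
on $V$ with a sum of squares of polynomials of degree at most $k$. Theta rank
$0$ occurs only for a single point, and we include this case when we speak of
Theta rank $1$. We call $V$ \Defn{$2$-level} if each affine function defining a
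facet of $P$ has at most two values on $V$. By~\cite[Thm.~4.2]{GPT}, this is
the same as having Theta rank $1$.

Two weaker properties are closely related. One is that the \Defn{vanishing
ideal} $I(V) \subset \R[\x]$ is generated by polynomials of degree at most $2$.
The other concerns the \Defn{psd rank} of $P$~\cite{GPT2}, the least $m \ge 1$
for which $P$ is a linear image of an affine section of the cone of positive
semidefinite $m \times m$ matrices. This number is at least $\dim P +
1$~\cite{GRT}, and $P$ is \Defn{psd-minimal} if equality holds.

For a matroid $M$ on a ground set $E$, the \Defn{base configuration} $V_M
\subseteq \{0,1\}^E$ consists of the characteristic vectors $\1_B$ of the
bases, and $P_M = \conv(V_M)$ is the \Defn{base polytope}. Grande and Sanyal
showed that for base configurations all these properties coincide.

\begin{thm}[{\cite[Thm.~1.2]{GS}}]\label{thm:main}
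    For every matroid $M$, each of these conditions implies the others.
    \begin{enumerate}[\rm (i)]
        \item The configuration $V_M$ is $2$-level, that is, of Theta rank $1$.
        \item None of $M(K_4)$, $\mathcal{W}^3$, $Q_6$, $P_6$ is isomorphic to
            a minor of $M$.
        \item $M$ is built from uniform matroids by direct sums and $2$-sums.
        \item Polynomials of degree at most $2$ generate $I(V_M)$.
        \item The polytope $P_M$ is psd-minimal.
    \end{enumerate}
\end{thm}

The proof in~\cite{GS} quotes its combinatorial core from Chaourar and
Oxley~\cite[Lem.~2.3]{CO}: a $3$-connected matroid satisfying (ii) is uniform.
(See~\cite{Oxley89} for a related theorem of Walton and Oxley.) The proof also
uses the description of the facets of $P_M$, and each of (iv) and (v) is
settled with a \emph{Macaulay2} computation. As reported
in~\cite[Sect.~1]{ACF}, Aprile, Cevallos, and Faenza gave a second proof of the
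equivalence of (i) and (iii) in a preliminary version of that paper. We know of
no other treatment of (iv) and (v).

In this paper we prove Theorem~\ref{thm:main} without the lemma
from~\cite{CO}, the facet description, or a computer. Beyond the basics of
matroids and polytopes, we take for granted only the general facts on
psd-minimal polytopes stated in Theorem~\ref{thm:GRT}. These are also used
in~\cite{GS} and matter only for (v).

Section~\ref{sec:prelim} collects known preliminaries, with proofs. In
Section~\ref{sec:2level} we show (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i). A
connected non-uniform matroid has a set $F$, with at least two elements on
either side, such that $M|_F$ and $M/F$ are connected. Either $F$ splits $M$ as
a $2$-sum, or $M$ can be shrunk until $F$ is a triangle and its complement is a
three-element basis. Only the four matroids in (ii) have this shape. The
shrinking is a shortened form of the reduction that Grande and Sanyal use
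in~\cite[Sect.~6]{GS} to bound the size of excluded minors for higher
levelness. Our point is that in the lowest case it determines the minors
outright, so that the lemma from~\cite{CO} becomes a consequence. In
Section~\ref{sec:gen_psd} we close the cycle twice, by (i) $\Rightarrow$ (iv)
$\Rightarrow$ (ii) and by (i) $\Rightarrow$ (v) $\Rightarrow$ (ii). Each time
one small certificate serves for all four matroids.

\section{Point configurations and matroid connectivity}\label{sec:prelim}

We begin with a convenient form of $2$-levelness and then fix the matroid
terminology.

\subsection{Theta rank and levelness}
All properties of $V$ and $P$ defined above are invariant under affine
isomorphisms. The next result, together with its proof, is essentially
\cite[Thm.~4.2]{GPT}.

\begin{prop}\label{prop:2level}
    For a finite set $V$ with convex hull $P$, the following three statements
    are equivalent.
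    \begin{enumerate}[\rm (a)]
        \item $V$ has Theta rank $1$.
        \item $V$ is $2$-level.
        \item $P$ is the solution set of finitely many affine equations $g_i =
            0$ and affine inequalities $\ell_j \ge 0$ with $\ell_j(V) \subseteq
            \{0,1\}$.
    \end{enumerate}
\end{prop}
\begin{proof}
    Assume (a), let $\ell$ define a facet, and write $\ell = \sum_i h_i^2$ on
    $V$ with $h_i$ affine. Each $h_i$ vanishes on the facet, so it is a scalar
    multiple of $\ell$ on $\aff(V)$. Thus $\ell = c\,\ell^2$ on $V$ for a
    constant $c$, which gives (b). Scaling the facet-defining functions shows
    that (b) implies (c). Given (c), Farkas' lemma says that an affine function
    that is non-negative on $V$ agrees on $V$ with $c_0 + \sum_j c_j \ell_j$
    for some $c_0, c_j \ge 0$. Since $\ell_j = \ell_j^2$ on $V$, we get (a).
\end{proof}

\subsection{Matroids, minors, and faces}
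Our reference for matroids is~\cite{Oxley}. We write $\rk$ and $\cl$ for rank
and closure in $M$, and $\overline{X} = E \setminus X$ for $X \subseteq E$. The
\Defn{connectivity function}
\[
    \lambda(X) \ = \ \lambda_M(X) \ := \ \rk(X) + \rk(\overline{X}) - \rk(E)
\]
is non-negative and is the same for $M$ and its dual $M^*$. The matroid is
\Defn{connected} if $\lambda(X) > 0$ whenever $\varnothing \ne X \ne E$.
Otherwise it is a direct sum of two proper restrictions. A connected matroid
with at least two elements has no loops and no coloops. We call a set $X$
connected if the restriction $M|_X$ is. Circuits are connected, and we use two
more elementary facts for sets $X \subseteq Y \subseteq E$.
\begin{enumerate}[(C1)]
    \item If $X$ is connected and $Y \subseteq \cl(X)$ contains no loop, then
        $Y$ is connected.
    \item If $X$ is a maximal connected subset of $Y$, that is, a component of
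        $M|_Y$, then $\rk(Y) = \rk(X) + \rk(Y \setminus X)$.
\end{enumerate}

Our only tool for removing elements is a lemma of Tutte~\cite{Tutte}. We
include the standard proof by submodularity.

\begin{lemma}\label{lem:tutte}
    For each element $e$ of a connected matroid $M$, at least one of $M
    \setminus e$ and $M/e$ is connected.
\end{lemma}
\begin{proof}
    If not, then $E \setminus e$ has partitions $(A,A')$ and $(B,B')$ into
    non-empty sets with
    \[
        \rk(A) + \rk(A') \ = \ \rk(E) \qquad \text{and} \qquad
        \rk(B \cup e) + \rk(B' \cup e) \ = \ \rk(E) + 1.
    \]
    Add these equations and apply submodularity to $A, B \cup e$ and to $A', B'
    \cup e$. This gives $\lambda(A \cap B) + \lambda(A' \cap B') \le 1$, so one
    of the two intersections is empty, say $A \cap B$. In the same way, $A \cap
    B'$ or $A' \cap B$ is empty. Then $A$ or $B$ is empty, a contradiction.
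\end{proof}

Minors are visible in the base configuration. Deleting a non-coloop or
contracting a loop $e$ amounts to fixing $x_e = 0$. Contracting a non-loop or
deleting a coloop $e$ amounts to fixing $x_e = 1$. Hence for every minor $N$ of
$M$ there is a vector $z \in \{0,1\}^{E \setminus E(N)}$ such that
\begin{equation}\label{eqn:face}
    V_N \ = \ \{ v \in \R^{E(N)} : (v,z) \in V_M \}.
\end{equation}
In particular, $P_N$ is affinely isomorphic to a face of $P_M$.

\section{Flacets and $2$-level matroids}\label{sec:2level}

This section contains the combinatorial part of Theorem~\ref{thm:main}. We
first describe the four matroids in a uniform way. Label the edges of $K_4$ by
$1,\dots,6$ so that its triangles are
\begin{equation}\label{eqn:lines}
    123, \qquad 156, \qquad 246, \qquad 345.
\end{equation}
Then $P_6$, $Q_6$, $\mathcal{W}^3$, and $M(K_4)$ are the matroids on
$\{1,\dots,6\}$ whose bases are all triples except, respectively, the first
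one, two, three, and four triples in~\eqref{eqn:lines}. We call them the
\Defn{forbidden matroids}. Note that a basis of $M(K_4)$ is a basis of all
four.

\begin{defi}
    A \Defn{flacet} of $M$ is a set $F \subseteq E$ with $|F|, |\cF| \ge 2$ for
    which $M|_F$ and $M/F$ are connected.
\end{defi}

The name is from Feichtner and Sturmfels~\cite{FS}; we have added the size
condition to discard trivial cases. That condition is automatic if $\lambda(F)
\ge 2$, because $\lambda(F) \le \min(\rk(F), \rk(\cF))$. A flacet $F$ is a
flat, since $M/F$ has no loops. Its complement is a flacet of $M^*$, since
$M^*|_{\cF} = (M/F)^*$ and $M^*/\cF = (M|_F)^*$.

The following lemma can be read off from the facet description of $P_M$
in~\cite{FS}, and Chaourar~\cite{Chaourar} proved a version for $3$-connected
matroids. Here is a direct argument.

\begin{lemma}\label{lem:exists}
    A connected matroid that is not uniform has a flacet.
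\end{lemma}
\begin{proof}
    Such a matroid $M$ has a non-spanning circuit and has no loops or coloops.
    Let $F$ be maximal among the connected non-spanning sets that contain this
    circuit. Then $|F| \ge 2$ as there are no loops, $|\cF| \ge 2$ as there are
    no coloops, and $F$ is a flat by (C1). Suppose that $M/F$ is disconnected.
    Then $\cF$ has a partition into non-empty sets $A, B$ with
    \[
        \rk(F \cup A) + \rk(F \cup B) \ = \ \rk(E) + \rk(F).
    \]
    Since $F$ is a flat, $\rk(F \cup B) > \rk(F)$, and so $F \cup A$ is not
    spanning. Therefore $F$ is a maximal connected subset of $F \cup A$, and
    (C2) gives $\rk(F \cup A) = \rk(F) + \rk(A)$. The displayed equation now
    reads $\lambda(A) = 0$, which is impossible as $M$ is connected.
\end{proof}

We distinguish flacets by the value of $\lambda$. The case $\lambda(F) \ge 2$
is the heart of the proof. The reduction at its start should be compared
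with~\cite[Sect.~6]{GS}. We track the number $\lambda(F)$ in place of the
sequences of bases used there, and duality takes care of $\cF$.

\begin{prop}\label{prop:shrink}
    If $M$ has a flacet $F$ with $\lambda(F) \ge 2$, then some minor of $M$ is
    isomorphic to a forbidden matroid.
\end{prop}
\begin{proof}
    Passing to a minor, we may assume that no proper minor of $M$ has such a
    flacet. We claim that
    \begin{equation}\label{eqn:claim}
        F \text{ is a three-element circuit and } \cF \text{ is spanning.}
    \end{equation}
    Let $e \in F$ and $F' = F \setminus e$. As $F$ is connected, $e$ is not a
    loop and lies in $\cl(F')$. Hence $(M \setminus e)/F' = (M/e)/F' = M/F$ is
    connected, and
    \[
        \lambda_{M \setminus e}(F') \ = \ \lambda(F), \qquad
        \lambda_{M/e}(F') \ = \ \lambda(F) - 1 + \rk(\cF \cup e) - \rk(\cF).
    \]
    By the first equation and minimality, $(M|_F) \setminus e$ is disconnected.
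    So $(M|_F)/e$ is connected by Lemma~\ref{lem:tutte}, and minimality forces
    $\lambda_{M/e}(F') \le 1$. By the second equation, $\lambda(F) = 2$ and $e
    \in \cl(\cF)$. This holds for every $e \in F$, so $\cF$ is spanning and
    $\rk(F) = \lambda(F) = 2$. A connected matroid of rank $2$ has at least
    three parallel classes, so $F$ contains a three-element circuit $C$. If
    there were an element $e \in F \setminus C$, then $(M|_F) \setminus e$
    would be connected by (C1). Thus $F = C$, which proves~\eqref{eqn:claim}.

    The dual $M^*$, with its flacet $\cF$, is minimal in the same sense.
    Applying~\eqref{eqn:claim} to it shows that $|\cF| = 3$ and that $F$ spans
    $M^*$, which means that $\cF$ is independent in $M$. So $M$ has six
    elements and rank $3$, the set $\cF$ is a basis, and $F$ is both a circuit
    and a flat.

    It follows that every triple with exactly two elements in $F$ is a basis.
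    In particular, all pairs are independent. Let $T_1,\dots,T_t$ be the
    dependent triples other than $F$, where $t = 0$ is allowed. Each consists
    of one element of $F$ and a pair from $\cF$. No two of them share two
    elements, as their union would be a four-element set of rank $2$, whereas
    every four-element set contains $\cF$ or a triple with exactly two elements
    in $F$. Since any two pairs from $\cF$ meet, the $T_i$ use distinct pairs
    and also distinct elements of $F$. Hence $t \le 3$, and we can label $F =
    \{1,2,3\}$ and $\cF = \{4,5,6\}$ so that $T_i$ contains $i$ and misses
    $i+3$. The dependent triples are then the first $t+1$
    in~\eqref{eqn:lines}.
\end{proof}

The case $\lambda(F) = 1$ leads to $2$-sums. Let $M_1$ and $M_2$ have exactly
one element $p$ in common, which is neither a loop nor a coloop in either of
them. The bases of the \Defn{$2$-sum} $M_1 \oplus_2 M_2$ are the sets $(B_1
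\cup B_2) \setminus p$, where $B_i$ is a basis of $M_i$ and exactly one of
$B_1, B_2$ contains $p$. In other words, they are the bases of $(M_1 \setminus
p) \oplus (M_2/p)$ together with those of $(M_1/p) \oplus (M_2 \setminus p)$.
The next lemma is classical; see~\cite[Sect.~8.3]{Oxley}.

\begin{lemma}\label{lem:split}
    If $F \subseteq E$ satisfies $\lambda(F) = 1$, then $M = M_1 \oplus_2 M_2$,
    where $M_1$ and $M_2$ are isomorphic to minors of $M$ with $|F|+1$ and
    $|\cF|+1$ elements.
\end{lemma}
\begin{proof}
    A basis $I$ of $M/F$ is an independent subset of $\cF$ of size $\rk(E) -
    \rk(F) = \rk(\cF) - 1$. Extend it to a basis $I \cup p$ of $M|_{\cF}$ and
    put $M_1 = (M/I)|_{F \cup p}$. Then $M_1 \setminus p = M|_F$ because $\rk(F
    \cup I) = \rk(F) + |I|$, and $M_1/p = M/\cF$ because $I \cup p$ spans
    $\cF$. These two matroids have different ranks, so $p$ is neither a loop
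    nor a coloop of $M_1$. Exchanging $F$ and $\cF$, and giving the extra
    element the same new name $p$ on both sides, we obtain $M_2$ with $M_2
    \setminus p = M|_{\cF}$ and $M_2/p = M/F$.

    Since $\rk(F) + \rk(\cF) = \rk(E) + 1$, each basis $B$ of $M$ has $|B \cap
    F| = \rk(F)$ or $|B \cap \cF| = \rk(\cF)$. The bases of the first kind are
    exactly those of $M|_F \oplus M/F$, and the bases of the second kind are
    exactly those of $M/\cF \oplus M|_{\cF}$. Thus $M = M_1 \oplus_2 M_2$.
\end{proof}

It remains to see that the constructions in (iii) respect $2$-levelness. As
in~\cite[Sect.~3]{GS}, we cut a product of base polytopes. To check that no new
vertices appear, we use the familiar gluing of convex combinations.

\begin{lemma}\label{lem:sums}
    Uniform matroids have $2$-level base configurations, and this property is
    preserved by direct sums and $2$-sums.
\end{lemma}
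\begin{proof}
    We use Proposition~\ref{prop:2level}(c). The base polytope of a uniform
    matroid of rank $k$ is given by $\sum_e x_e = k$ and $0 \le x_e \le 1$. For
    a direct sum, combine the systems of the two factors of $P_{M_1 \oplus M_2}
    = P_{M_1} \times P_{M_2}$. For a $2$-sum, consider
    \[
        W \ = \ \{ (\x,\y) \in V_{M_1} \times V_{M_2} : x_p + y_p = 1 \}.
    \]
    Forgetting $x_p$ and $y_p$ maps $W$ onto $V_{M_1 \oplus_2 M_2}$. This is an
    affine isomorphism, as the coordinate sums of $\x$ and of $\y$ are
    constant. So it suffices to show that every $(\x,\y) \in P_{M_1} \times
    P_{M_2}$ with $x_p + y_p = 1$ lies in $\conv(W)$, for then the two systems
    and this one equation describe $\conv(W)$.

    Put $s = x_p = 1 - y_p$. Sorting bases according to whether they contain
    $p$, we can write
    \[
        \x \ = \ s \x^1 + (1-s) \x^0 \qquad \text{and} \qquad
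        \y \ = \ s \y^0 + (1-s) \y^1,
    \]
    where $\x^i$ and $\y^i$ are convex combinations of those points of
    $V_{M_1}$ and $V_{M_2}$, respectively, whose $p$-coordinate is $i$. Both
    $(\x^1,\y^0)$ and $(\x^0,\y^1)$ lie in $\conv(W)$, and hence so does
    $(\x,\y)$.
\end{proof}

\begin{thm}\label{thm:comb}
    In Theorem~\ref{thm:main}, {\rm (ii)} implies {\rm (iii)} and {\rm (iii)}
    implies {\rm (i)}.
\end{thm}
\begin{proof}
    Let $M$ satisfy (ii). By induction on $|E|$, all its proper minors satisfy
    (iii). We are done if $M$ is uniform or disconnected. Otherwise $M$ has a
    flacet $F$ by Lemma~\ref{lem:exists}, and $\lambda(F) = 1$ by
    Proposition~\ref{prop:shrink}. Since $|F|, |\cF| \ge 2$,
    Lemma~\ref{lem:split} writes $M$ as a $2$-sum of matroids isomorphic to
    proper minors. The second implication is Lemma~\ref{lem:sums}.
\end{proof}

In a $3$-connected matroid every flacet has $\lambda(F) \ge 2$ by definition.
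Thus Lemma~\ref{lem:exists} and Proposition~\ref{prop:shrink} also
reprove~\cite[Lem.~2.3]{CO}.

\section{Quadratic generation and psd rank}\label{sec:gen_psd}

We now place each of (iv) and (v) between (i) and (ii). That (i) implies both
is known for arbitrary configurations; see~\cite[Sect.~4]{GS}
and~\cite[Cor.~4.2]{GRT}. We repeat the short arguments.

\subsection{Degree of generation}
A polynomial $q(t_1,t_2,t_3)$ of degree at most $2$ satisfies
\begin{equation}\label{eqn:cube}
    \sum_{t \in \{0,1\}^3} (-1)^{t_1+t_2+t_3} \, q(t) \ = \ 0,
\end{equation}
because each of its monomials misses a variable. So if $q$ vanishes at seven
vertices of the cube, it vanishes at the eighth. This is the three-dimensional
case of a well-known fact~\cite{AF}, which~\cite[Sect.~2]{GS} uses to bound
Theta ranks. We show that each forbidden matroid contains seven vertices of a
cube but not the eighth.

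\begin{thm}\label{thm:gen}
    In Theorem~\ref{thm:main}, {\rm (i)} implies {\rm (iv)} and {\rm (iv)}
    implies {\rm (ii)}.
\end{thm}
\begin{proof}
    Assume (i) and take a system as in Proposition~\ref{prop:2level}(c). Let $J
    \subseteq I(V_M)$ be the ideal generated by all $x_e^2 - x_e$, $g_i$, and
    $\ell_j^2 - \ell_j$. A zero of $J$ is a $0/1$-point of $P_M$ and thus
    belongs to $V_M$. The quotient of $\R[\x]$ by the polynomials $x_e^2 - x_e$
    is the ring of all functions on $\{0,1\}^E$, in which an ideal is
    determined by its zero set. Hence $J = I(V_M)$.

    Now suppose that $M$ has a forbidden minor $N$, choose $z$ as
    in~\eqref{eqn:face}, and consider the affine map
    \[
        \varphi(t_1,t_2,t_3) \ = \
        (t_1,\ t_2,\ t_3,\ 1-t_3,\ 1-t_1,\ 1-t_2,\ z).
    \]
    For $t \in \{0,1\}^3$, the first six coordinates describe the eight triples
    with one element from each of the pairs $15$, $26$, and $34$. Each of
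    $156$, $246$, and $345$ contains one of these pairs, so $123$ is the only
    non-basis of $N$ among the eight. By~\eqref{eqn:cube} with $q = f \circ
    \varphi$, every $f \in I(V_M)$ of degree at most $2$ vanishes at
    $\varphi(1,1,1)$. This point is not in the finite set $V_M$, so some member
    of $I(V_M)$ does not vanish there. Therefore (iv) fails.
\end{proof}

\subsection{Psd-minimality}
A \Defn{slack matrix} of a polytope has a row for each vertex $v$, a column for
each facet, and entries $\ell(v)$, where $\ell \ge 0$ is a chosen affine
inequality defining the facet. A \Defn{Hadamard square root} of a non-negative
matrix is obtained by replacing each entry by one of its real square roots. We
need the following results of Gouveia, Robinson, and Thomas.

\begin{thm}[{\cite[Prop.~3.2, Thm.~3.5, Prop.~3.8]{GRT}}]\label{thm:GRT}
    Let $P$ be a polytope of dimension $d \ge 1$ and $S$ a slack matrix of $P$.
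    The psd rank of $P$ is at least $d+1$, with equality if and only if $S$ has
    a Hadamard square root of rank $d+1$. If $P$ is psd-minimal, then so are
    its non-empty faces.
\end{thm}

The idea of playing a single entry $\sqrt2$ against an integer cofactor in a $7
\times 7$ submatrix comes from~\cite[Sect.~4]{GS}. We choose different rows and
columns, for which that cofactor is triangular.

\begin{prop}\label{prop:psd}
    The base polytope of a forbidden matroid $N$ is not psd-minimal.
\end{prop}
\begin{proof}
    Let $\ell = 2 - x_1 - x_2 - x_3$. We evaluate seven affine functions, all
    non-negative on $V_N$, at seven bases of $M(K_4)$, which are also bases of
    $N$:
    \[
        A \ = \ \bordermatrix{
            & 1-x_1 & 1-x_2 & 1-x_4 & 1-x_5 & x_3 & x_6 & \ell \cr
        245 & 1 & 0 & 0 & 0 & 0 & 0 & 1 \cr
        145 & 0 & 1 & 0 & 0 & 0 & 0 & 1 \cr
        125 & 0 & 0 & 1 & 0 & 0 & 0 & 0 \cr
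        124 & 0 & 0 & 0 & 1 & 0 & 0 & 0 \cr
        134 & 0 & 1 & 0 & 1 & 1 & 0 & 0 \cr
        126 & 0 & 0 & 1 & 1 & 0 & 1 & 0 \cr
        456 & 1 & 1 & 0 & 0 & 0 & 1 & 2 \cr }.
    \]
    The upper left $6 \times 6$ block is triangular with unit diagonal. So the
    first six bases are affinely independent, and $P_N$, which lies in the
    hyperplane $\sum_e x_e = 3$, has dimension $5$.

    All seven functions define facets of $P_N$. Indeed, each of $1-x_1$, $x_3$,
    and $x_6$ vanishes at five of the first six bases. As $K_4$ is
    edge-transitive, every $1 - x_e$ then vanishes at five affinely independent
    bases of $M(K_4)$. Finally, $\ell$ vanishes at the nine bases with two
    elements in $123$, and these are the vertices of a four-dimensional product
    of two triangles. The columns have distinct zero patterns, so $A$ is a
    submatrix of a slack matrix $S$ of $P_N$.

    In a Hadamard square root of $A$, the lower right entry is $\pm\sqrt2$, its
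    cofactor is $\pm1$, and all other entries are integers. The determinant is
    therefore $a \pm \sqrt2$ for some integer $a$, and is not zero. So every
    Hadamard square root of $S$ has rank at least $7 > \dim P_N + 1$, and
    Theorem~\ref{thm:GRT} applies.
\end{proof}

\begin{thm}\label{thm:psd}
    In Theorem~\ref{thm:main}, {\rm (i)} implies {\rm (v)} and {\rm (v)}
    implies {\rm (ii)}.
\end{thm}
\begin{proof}
    Assume (i). A point is psd-minimal, so let $\dim P_M \ge 1$. Then $P_M$ has
    a slack matrix with entries in $\{0,1\}$. This matrix is a Hadamard square
    root of itself. Its columns span the space of affine functions on $V_M$, so
    its rank is $\dim P_M + 1$, and Theorem~\ref{thm:GRT} gives (v). If (v)
    holds, then $P_N$ is psd-minimal for every minor $N$ of $M$,
    by~\eqref{eqn:face} and Theorem~\ref{thm:GRT}.
    Proposition~\ref{prop:psd} now gives (ii).
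\end{proof}

Proposition~\ref{prop:2level} and Theorems~\ref{thm:comb}, \ref{thm:gen},
and~\ref{thm:psd} together prove Theorem~\ref{thm:main}.

\end{document}
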